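\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb, enumitem, hyperref, geometry}
\usepackage[all,cmtip]{xy}
\hypersetup{pdfborder=0 0 0}
\setlist{leftmargin=1.2cm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cons}{\mathord{:}}
\newcommand{\tle}{\trianglelefteq}

\title[Varieties have a canonical noetherian form]{Varieties have a canonical noetherian form, but not always an optimal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A category with a fixed proper factorization system usually has many noetherian forms, and they need not agree on which sequences are exact. We classify the minimal ones by the relation `kernel lies in image' between quotients and subobjects, and give six self-dual axioms that describe exactly which relations occur. We deduce that every variety of algebras, every topos, every well-powered Barr exact Mal'tsev category and the category of topological spaces has a canonical noetherian form, which receives a comparison from every other one and has the largest class of exact sequences. Finally, we show that every well-powered Barr exact protomodular category with finite sums has an optimal noetherian form in the sense of Janelidze and van Niekerk, while the category of monoids has none.
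\end{abstract}

\maketitle

\section*{Introduction}

Noetherian forms \cite{GJ19} carry out a programme that goes back to Mac~Lane \cite{M50}: to derive the homomorphism theorems of algebra from self-dual axioms. A noetherian form attaches to each object of a category a lattice of `clusters', which move along morphisms as subgroups do. It determines a proper factorization system, and it yields isomorphism theorems and diagram lemmas stated in terms of that system \cite{GJ19,DGJRV}. Such forms are now known to be abundant. Besides semi-abelian and Grandis exact categories, they exist over toposes \cite{JvN}, over varieties of algebras \cite{vN23}, and over many essentially algebraic and topological categories \cite{DJvN}.

Abundance raises a problem of choice. As Dayaram, Janelidze and van Niekerk stress in \cite{DJvN}, the factorization system fixes the order of subobjects and the order of quotients, but not how the two compare, so different forms give different homomorphism theorems. Which comparisons are possible, and is one of them the best? Janelidze and van Niekerk \cite{JvN} call a noetherian form \emph{optimal} when it embeds in every other one with the same factorization system. They prove that forms with an exact meet or join decomposition are optimal, which covers semi-abelian categories, Grandis exact categories and toposes, and they ask whether there are interesting optimal forms of any other kind. Recently it was shown in \cite{DJK} that the optimal form over groups is unique.

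We address the problem of choice for an arbitrary factorization system. Our results are as follows.
\begin{itemize}
\item \emph{Classification} (Theorem~\ref{ThmClass}). Associate to a noetherian form the relation $\ker e\le\im m$ between its quotients $e$ and its embeddings $m$, together with the class of objects having just one cluster. We describe the data that arise in this way by six axioms, and call them \emph{support systems}. They are in bijection with isomorphism classes of minimal fibre-complete noetherian forms. Every fibre-complete noetherian form retracts onto the minimal form with the same support system.

\item \emph{Canonical forms} (Theorems~\ref{ThmCan} and \ref{ThmExist}). Every variety, topos and well-powered Barr exact Mal'tsev category, as well as the category of topological spaces, has a greatest support system. The corresponding form is characterized by a mapping property, and a sequence is exact in it as soon as it is exact in some noetherian form. The optimal forms of \cite{JvN} are instances of this construction, up to completion of fibres.

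\item \emph{Optimal forms} (Theorems~\ref{ThmProto}, \ref{ThmNec} and \ref{ThmMon}). Every well-powered Barr exact protomodular category with finite sums has an optimal noetherian form. For rings with identity it has neither an exact meet nor an exact join decomposition, which answers the question above. Under a finiteness condition, the canonical form is the only candidate for an optimal one. The category of monoids has no optimal form.
\end{itemize}
The result on protomodular categories also bears on a question of Gray, recorded in \cite{JvN}, whether every Barr exact protomodular category has a noetherian form. The well-powered ideally exact case was obtained in \cite{DJvN}. We show that the canonical form exists whenever the category is well-powered, and that an optimal form exists once there are finite sums.

The method is to study the clusters obtained by chasing top and bottom clusters along zigzags. We show that an inclusion between two of them can be read off from a rectangular grid of subquotients, and that the support axioms are just what is needed for this reading to be transitive. The grid is a relative of the pyramid of Goswami and Janelidze \cite{GJ19}, and the transitivity argument is in the tradition of Whitman's analysis of free lattices \cite{W41}. The description of the greatest support system by `stable' corners is modelled on the description of the maximal exact structure of a pre-abelian category by stable short exact sequences \cite{SW11}.

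Section~\ref{SecInt} fixes notation. Sections~\ref{SecSup} and \ref{SecClass} contain the classification. Canonical forms are treated in Section~\ref{SecCan} and optimal forms in Section~\ref{SecOpt}. Section~\ref{SecConc} says what remains open.

\tableofcontents

\section{Interval Forms}\label{SecInt}

\subsection*{Bicategories and their steps} We first set up a notation for the three ways in which subobjects and quotients act on each other.

\begin{convention}
As in \cite{JvN}, a \emph{bicategory} is a category with a class of \emph{right morphisms} and a class of \emph{left morphisms}. We always assume that:
\begin{itemize}
\item the right and the left morphisms form a proper factorization system;
\item two left morphisms with a common codomain have a pullback, and two right morphisms with a common domain have a pushout;
\item each object has only a set of subobjects and a set of quotients.
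\end{itemize}
Sizes are relative to a fixed universe, categories are locally small, and fibres of forms are sets. The quotients and embeddings of any noetherian form satisfy these assumptions \cite[Section~2]{DJvN}. Duality reverses the arrows and exchanges the two classes.

The letters $m,n,k$ denote left morphisms and $e,d$ denote right morphisms. Quotients of $X$ are ordered so that $R\le S$ when $X\to X/S$ factors through $X\to X/R$. The pullbacks and pushouts above give meets $A\wedge B$ of subobjects and joins $R\vee S$ of quotients.
\end{convention}

\begin{definition}
A \emph{step} at an object $X$ is either a \emph{left step} $m\colon A\to X$, which \emph{leads to} $A$, or a \emph{right step} $e\colon X\to Y$, which leads to $Y$. For steps $a,b$ at $X$, the \emph{transport} $b^a$ of $b$ along $a$ is a step of the same kind as $b$, at the object to which $a$ leads. It is defined by a pullback, a pushout, or a factorization:
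\[
\xymatrix{\bullet\ar[r]^-{m^n}\ar[d]_-{n^m} & \bullet\ar[d]^-{n}\\ \bullet\ar[r]_-{m} & X}\qquad\quad
\xymatrix{X\ar[r]^-{e}\ar[d]_-{d} & \bullet\ar[d]^-{d^e}\\ \bullet\ar[r]_-{e^d} & \bullet}\qquad\quad
\xymatrix{\bullet\ar[r]^-{m}\ar[d]_-{e^m} & X\ar[d]^-{e}\\ \bullet\ar[r]_-{m^e} & \bullet}
\]
If $m$ represents a subobject $A$ and $e$ a quotient $R$, we write $R|_A$ for the quotient of $A$ represented by $e^m$, and $A/R$ for the subobject of $X/R$ represented by $m^e$. An object is \emph{trivial} if every step at it is invertible.
\end{definition}

We work with steps up to isomorphism. The steps $b^a$ and $a^b$ lead to the same object, and a transport of an invertible step is invertible. Pasting pullbacks or factorizations gives
\begin{equation}\label{EqPaste}
b^{m\circ n}=(b^m)^n,\qquad (m\circ n)^b=m^b\circ n^{(b^m)},
\end{equation}
and dually for composites of right morphisms.

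\subsection*{Forms without lattice operations} Our construction first produces posets of clusters, which are only later completed to lattices. We therefore isolate the part of the noetherian axioms that makes sense for posets.

All forms $F$ in this paper are given by a bounded poset $F(X)$ of \emph{clusters} for each object $X$, and a Galois connection
\[f\cdot S\le T\quad\iff\quad S\le T\cdot f\]
for each morphism $f$, functorially in $f$. We put $\im f=f\cdot\top$ and $\ker f=\bot\cdot f$, and call such clusters \emph{conormal} and \emph{normal}, respectively. The form is a \emph{noetherian form over the bicategory} when its fibres are lattices and:
\begin{itemize}
\item[(N1)] $(f\cdot S)\cdot f=S\vee\ker f$ and $f\cdot(T\cdot f)=T\wedge\im f$;
\item[(N2)] if $f=me$, then $m$ is universal among morphisms with image below $\im f$, and $e$ is universal among morphisms with kernel above $\ker f$;
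\item[(N3)] binary joins of normal clusters are normal, and binary meets of conormal clusters are conormal.
\end{itemize}
It is \emph{fibre-complete} when its fibres are complete lattices. An \emph{operator} $\tau\colon F\to G$ is a family of maps $F(X)\to G(X)$ such that $f\cdot S\le T$ implies $f\cdot\tau S\le\tau T$. It is \emph{full} when the converse implication holds too. A noetherian form is \emph{optimal} when it has a full operator to every noetherian form over the same bicategory. These notions are those of \cite{JvN}.

\begin{definition}
An \emph{interval form} is a form satisfying the following axioms and their duals:
\begin{itemize}
\item[(I1)] $S\mapsto m\cdot S$ is an order isomorphism onto the set of clusters below $\im m$;
\item[(I2)] $\im(m\circ n^m)$ is the meet of $\im m$ and $\im n$;
\item[(I3)] if $\im m=\top$, then $m$ is invertible.
\end{itemize}
\end{definition}

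\begin{lemma}\label{LemInt}
The following statements and their duals hold in an interval form.
\begin{itemize}
\item[(i)] $(m\cdot S)\cdot m=S$ and $m\cdot(T\cdot m)=T\wedge\im m$. Also $\ker m=\bot$ and $\ker(me)=\ker e$.
\item[(ii)] $\im f\le\im m$ if and only if $f$ factors through $m$.
\item[(iii)] $(n\cdot S)\cdot m=n^m\cdot(S\cdot m^n)$.
\end{itemize}
The noetherian forms over a bicategory are exactly the interval forms whose fibres are lattices.
\end{lemma}

\begin{proof}
(i) follows from (I1) and the Galois connection. For (ii), write $f=ne$, so that $\im f=\im n$ by the dual of (i). If $\im n\le\im m$, then $n\cdot\im m^n=\im n$ by (I2). So $m^n$ is invertible by (I1) and (I3), and $n$ factors through $m$. The converse is clear. For (iii), use (i), (I1) and (I2):
\[m\cdot((n\cdot S)\cdot m)=(n\cdot S)\wedge\im(n\circ m^n)=n\cdot(S\wedge\im m^n)=(m\circ n^m)\cdot(S\cdot m^n),\]
and cancel $m$.

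If the fibres are lattices, then (i), (ii) and (I2), with their duals, give (N1), (N2) and (N3), respectively. Conversely, (I1--3) are standard properties of noetherian forms \cite[Section~2]{DJvN}.
\end{proof}

Recall that the Dedekind--MacNeille completion \cite{M37} of a poset $P$ is the complete lattice containing $P$ in which each element is both a join and a meet of elements of $P$. The inclusion of $P$ preserves existing meets and joins.

\begin{lemma}\label{LemDM}
For an interval form $F$, the Dedekind--MacNeille completions of the fibres constitute a fibre-complete noetherian form $\widehat F$, whose direct and inverse images extend those of $F$.
\end{lemma}

\begin{proof}
Let $z,w$ range over $F$-clusters, and put
\[f\cdot S=\bigvee_{z\le S}f\cdot z,\qquad T\cdot f=\bigwedge_{w\ge T}w\cdot f.\]
Each of $f\cdot S\le T$ and $S\le T\cdot f$ says that $f\cdot z\le w$ for all $z\le S$ and $w\ge T$. So we get Galois connections. They are functorial, since direct images preserve joins and are functorial on $F$-clusters. Axioms (I2) and (I3) are inherited.

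If $S\le w$, then $(m\cdot S)\cdot m\le(m\cdot w)\cdot m=w$. Hence $(m\cdot S)\cdot m=S$. A cluster below $\im m$ is a join of $F$-clusters of the form $m\cdot z$, so it is a direct image along $m$. This proves (I1). The dual axioms follow by duality, and Lemma~\ref{LemInt} applies.
\end{proof}

\section{Support Systems}\label{SecSup}

\subsection*{The axioms} We now describe how the quotients and the subobjects of an object can be compared. For groups, the reader may think of `the kernel of $e$ is contained in the subgroup $m$'. For sets, one may think of `$e$ identifies no points outside the subset $m$ with other points'.

\begin{definition}
A \emph{corner} at $X$ is a pair $(e,m)$ of a right step and a left step at $X$. A \emph{support system} $\Sigma$ consists of a class of trivial objects, called \emph{null}, and a class of corners, both closed under isomorphism. We write $e\prec m$ for membership in the latter class, or $R\prec A$ in terms of the quotient and the subobject represented. The following axioms are required.
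\begin{itemize}
\item[(S1)] If $e$ or $m$ is invertible, then $e\prec m$.
\item[(S2)] If $e\prec m$, then $e^a\prec m^a$ for every step $a$ at the same object.
\item[(S3)] If $R'\le R\prec A\le A'$, then $R'\prec A'$.
\item[(S4)] Let $e\prec m$. If $e^m$ is invertible then so is $e$, and if $m^e$ is invertible then so is $m$.
\item[(S5)] If $R\prec A$, then for every subobject $B$ and every quotient $S$,
\[(A\wedge B)/R=A/R\wedge B/R,\qquad (R\vee S)|_A=R|_A\vee S|_A.\]
\item[(S6)] Let $e\prec m$. If $e^m\prec n$ then $e\prec m\circ n$, and if $d\prec m^e$ then $d\circ e\prec m$.
\end{itemize}
Support systems are ordered by inclusion of both classes.
\end{definition}

The notion is self-dual. No axiom involves the null objects, so any support system can be enlarged by declaring all trivial objects null.

\begin{example}\label{ExaLeast}
The corners in which $e$ or $m$ is invertible satisfy (S1--6). We call them \emph{degenerate}.
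\end{example}

Axiom (S5) is an instance of the restricted modular law of \cite{GJ19}. We use it in the following shape.

\begin{lemma}\label{LemCube}
Suppose a corner $(e,m)$ satisfies the equations in (S5). Then for every step $a$ at the same object, the squares formed by $e$, $m$ and $a$ close up to a cube:
\[(a^m)^{e^m}=(a^e)^{m^e},\qquad (e^m)^{a^m}=(e^a)^{m^a},\qquad (m^e)^{a^e}=(m^a)^{e^a}.\]
\end{lemma}

\begin{proof}
By duality, we may assume that $a$ is a left step, representing a subobject $B$. All six steps lead to $(A\wedge B)/R=A/R\wedge B/R$. The two sides of the first equation are the inclusion of this object in $A/R$. Those of the second are the right morphism onto it from $A\wedge B$. Those of the third are its inclusion in $B/R$.
\end{proof}

\begin{theorem}\label{ThmSigma}
Every interval form $F$ has a support system $\Sigma(F)$, in which $e\prec m$ when $\ker e\le\im m$, and $X$ is null when $\top_X=\bot_X$.
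\end{theorem}

\begin{proof}
Null objects are trivial by (I3) and its dual. Axioms (S1) and (S3) are clear. By functoriality and Lemma~\ref{LemInt},
\[(\ker e)\cdot n=\ker e^n,\qquad (\im m)\cdot n=\im m^n,\]
and dually for direct images along right morphisms. This gives (S2).

Let $e\prec m$. Then $\ker e=m\cdot\ker e^m$ by Lemma~\ref{LemInt}(i), which gives the first halves of (S4) and (S6). If $d$ represents $S$, then
\[\ker\big((e^d)^{m^d}\big)=(d\cdot\ker e)\cdot m^d=(m^d\cdot(d^m\cdot\ker e^m))\cdot m^d=\ker\big((e^m)^{d^m}\big).\]
So $(e^d)^{m^d}=(e^m)^{d^m}$ by the dual of Lemma~\ref{LemInt}(ii). Composing with $d^m$ gives the second equation of (S5). The remaining halves are dual.
\end{proof}

\subsection*{Flags} Flags are names for those clusters that are present in every form.

\begin{definition}
The \emph{flags} in an object $X$ are defined inductively. The symbols $\bot$ and $\top$ are flags in $X$. If a step $a$ at $X$ leads to $Y$ and $t$ is a flag in $Y$, then $a\cons t$ is a flag in $X$. The \emph{transport} of a flag along a step $b$ at $X$ is defined by
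\[\bot^b=\bot,\qquad\top^b=\top,\qquad (a\cons t)^b=a^b\cons t^{(b^a)}.\]
In an interval form $F$, the \emph{value} $[t]=[t]_F$ of a flag is defined by
\[[\bot]=\bot,\qquad[\top]=\top,\qquad [m\cons t]=m\cdot[t],\qquad [e\cons t]=[t]\cdot e.\]
Values of flags are called \emph{flag clusters}.
\end{definition}

We identify flags that differ by isomorphisms of the objects visited, or by insertion of identity steps. The flags in $X$ then form a set. By \eqref{EqPaste} and induction,
\begin{equation}\label{EqFlag}
(t^m)^n=t^{m\circ n},\qquad (t^e)^d=t^{d\circ e},\qquad (a\cons t)^a=t.
\end{equation}

\begin{lemma}\label{LemVal}
In an interval form, $[t^m]=[t]\cdot m$ and $[t^e]=e\cdot[t]$. Hence the flag clusters are exactly the clusters obtained by chasing a top or a bottom cluster along a zigzag of morphisms.
\end{lemma}

\begin{proof}
We prove the first formula by induction on $t$; the second is dual. It is clear for $\top$, and holds for $\bot$ since $\ker m=\bot$. For $n\cons t$ use Lemma~\ref{LemInt}(iii), and for $e\cons t$ use $e\circ m=m^e\circ e^m$.
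\end{proof}

\begin{remark}\label{RemNormal}
By absorbing invertible steps and composing the initial right steps of a flag, every flag cluster can be written as $w\cdot e$, where $w$ is $\bot$, or $\top$, or $m\cdot w'$ with $m$ not invertible. Here $e$ may be invertible.
\end{remark}

\subsection*{Comparison of flags} Next we show that the order of flag clusters depends only on the support system.

Let $s$ and $t$ be flags in $X$, with $p$ and $q$ steps respectively. Draw the steps of $s$ downwards from $X$ and those of $t$ to the right, and fill in the rectangle by transport. The result is a grid of objects $X_{ij}$, where $0\le i\le p$ and $0\le j\le q$. Each vertex carries two \emph{letters}. The first is the step going down from it, or the final symbol of $s$ if $i=p$. The second is the step going to the right, or the final symbol of $t$ if $j=q$.

\begin{definition}\label{DefOrder}
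Given a support system, write $s\tle t$ when the following holds at every vertex of the grid:
\begin{itemize}
\item if the letters are $(e,m)$, then $e\prec m$;
\item if they are $(e,\bot)$, then $e$ is invertible;
\item if they are $(\top,m)$, then $m$ is invertible;
\item if they are $(\top,\bot)$, then the vertex is a null object.
\end{itemize}
Nothing is required of other pairs of letters.
\end{definition}

By (S1), this relation respects our identifications of flags. Duality reverses it, and enlarging the support system enlarges it. We always have $\bot\tle t\tle\top$, and $e\cons\bot\tle m\cons\top$ is equivalent to $e\prec m$. Splitting off the first row or the first column of the grid gives four rules:
\begin{itemize}
\item[(R1)] $m\cons s\tle t$ if and only if $s\tle t^m$;
\item[(R2)] $e\cons s\tle t$ if and only if $e\cons\bot\tle t$ and $s\tle t^e$;
\item[(R3)] $s\tle e\cons t$ if and only if $s^e\tle t$;
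\item[(R4)] $s\tle m\cons t$ if and only if $s\tle m\cons\top$ and $s^m\tle t$.
\end{itemize}

\begin{theorem}\label{ThmOrder}
In an interval form $F$, we have $[s]\le[t]$ if and only if $s\tle t$ relative to $\Sigma(F)$.
\end{theorem}

\begin{proof}
The relation $[s]\le[t]$ also obeys (R1--4), by Lemma~\ref{LemVal} and (I1) with its dual. First let $s$ be of the shape $\bot$, $\top$ or $e\cons\bot$. These shapes are closed under transport, so (R3) and (R4) reduce the claim to the cases where $t$ is $\bot$, $\top$ or $m\cons\top$. There it follows from the definition of $\Sigma(F)$ and from (I3) and its dual. The general case follows by induction on $s$, using (R1) and (R2).
\end{proof}

\section{Minimal Noetherian Forms}\label{SecClass}

\subsection*{The form of flags} Fix an arbitrary support system $\Sigma$. We show that it comes from a form. The main point is transitivity of $\tle$.

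\begin{lemma}\label{LemComm}
If $e\prec m$, then $(t^m)^{e^m}=(t^e)^{m^e}$ for every flag $t$.
\end{lemma}

\begin{proof}
Use induction on $t$, the cases $\bot$ and $\top$ being trivial. By Lemma~\ref{LemCube},
\begin{align*}
((a\cons t)^m)^{e^m}&=(a^m)^{e^m}\cons\,(t^{m^a})^{(e^a)^{m^a}},\\
((a\cons t)^e)^{m^e}&=(a^e)^{m^e}\cons\,(t^{e^a})^{(m^a)^{e^a}},
\end{align*}
and the two first steps agree. The tails agree by the induction hypothesis, since $e^a\prec m^a$ by (S2).
\end{proof}

\begin{lemma}\label{LemKer}
If $e\prec m$ and $e^m\cons\bot\tle u^m$, then $e\cons\bot\tle u$.
\end{lemma}

\begin{proof}
Use induction on $u$. The case $u=\top$ is trivial, and the case $u=\bot$ is (S4). Let $u=a\cons v$, so that $u^m=a^m\cons v^{m^a}$. By (R3) or (R4), and Lemma~\ref{LemCube},
\[(e^a)^{m^a}\cons\bot=(e^m)^{a^m}\cons\bot\ \tle\ v^{m^a}.\]
Since $e^a\prec m^a$, the induction hypothesis gives $e^a\cons\bot\tle v$. If $a$ is a right step, (R3) finishes the proof.

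If $a$ is a left step, then the assumption and (R4) also give $e^m\prec a^m$. By (S6) we have $e\prec m\circ a^m=a\circ m^a$, and so $e\prec a$ by (S3). Now apply (R4).
\end{proof}

\begin{lemma}\label{LemRefl}
If $s\tle m\cons\top$ and $s^m\tle u^m$, then $s\tle u$.
\end{lemma}

\begin{proof}
Use induction on $s$. The case $s=\bot$ is trivial. If $s=\top$, then $m$ is invertible and there is nothing to prove.

Let $s=n\cons r$. By (R1) and \eqref{EqFlag}, the assumptions become
\[r\tle m^n\cons\top,\qquad r^{m^n}\tle(u^m)^{n^m}=(u^n)^{m^n}.\]
So $r\tle u^n$ by the induction hypothesis, and $s\tle u$ by (R1).

Let $s=e\cons r$. By (R2), the first assumption gives $e\prec m$ and $r\tle m^e\cons\top$. By (R2) and Lemma~\ref{LemComm}, the second gives
\[e^m\cons\bot\tle u^m,\qquad r^{m^e}\tle(u^m)^{e^m}=(u^e)^{m^e}.\]
Then $e\cons\bot\tle u$ by Lemma~\ref{LemKer}, and $r\tle u^e$ by the induction hypothesis. So $s\tle u$ by (R2).
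\end{proof}

\begin{theorem}\label{ThmZ}
The relation $\tle$ is a preorder on the flags in each object. The resulting posets are the fibres of an interval form $Z_\Sigma$, in which the value of a flag is its own class, and $\Sigma(Z_\Sigma)=\Sigma$.
\end{theorem}

\begin{proof}
Reflexivity follows by induction from (R1), (R3) and $(a\cons t)^a=t$.

For transitivity, let $s\tle t\tle u$ and use induction on $t$. If $t=m\cons r$, then (R4) and (R1) give $s\tle m\cons\top$ and $s^m\tle r\tle u^m$. So $s^m\tle u^m$ by the induction hypothesis, and $s\tle u$ by Lemma~\ref{LemRefl}. If $t=\bot$, then all right steps of $s$ are invertible, and $s$ either ends in $\bot$ or ends at a null object. Hence in the grid of $s$ and $u$, no condition can fail above the last row. None can fail in the last row either: in the second case that row starts at a null object, which is trivial, so the row consists of invertible steps between null objects. The cases $t=e\cons r$ and $t=\top$ are dual.

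Define
\[m\cdot t=m\cons t,\qquad t\cdot m=t^m,\qquad e\cdot t=t^e,\qquad t\cdot e=e\cons t.\]
By (R1) and (R3) these are Galois connections, so they are monotone and descend to the posets. By \eqref{EqFlag} and uniqueness of adjoints, they are functorial on left morphisms and on right morphisms. The definition of transport says that $e\cdot(m\cdot t)=m^e\cdot(e^m\cdot t)$. Therefore $(me)\cdot t=m\cdot(e\cdot t)$ defines a functorial system of Galois connections along all morphisms.

We have $(m\cdot t)\cdot m=t$, so direct image along $m$ is an order embedding. If $s\tle m\cons\top$, then Lemma~\ref{LemRefl} gives $s\tle m\cons s^m$, and (R1) gives the reverse inequality. This proves (I1). Hence the meet of $\im n$ and $\im m$ exists and equals $m\cdot((\im n)\cdot m)=\im(m\circ n^m)$, which is (I2). Finally, (I3) and $\Sigma(Z_\Sigma)=\Sigma$ are read off from Definition~\ref{DefOrder}.
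\end{proof}

\begin{definition}
We write $\Omega_\Sigma$ for the completion $\widehat{Z_\Sigma}$ given by Lemma~\ref{LemDM}.
\end{definition}

Thus $\Omega_\Sigma$ is a fibre-complete noetherian form with support system $\Sigma$, and each of its clusters is both a join and a meet of flag clusters.

\subsection*{Strict operators and the classification} Axiom (I1) identifies the fibre over a subobject or a quotient of $X$ with an interval in the fibre over $X$. We compare forms by operators that respect these identifications.

\begin{definition}
An operator $\tau$ between interval forms is \emph{strict} when
\[\tau\bot=\bot,\qquad\tau\top=\top,\qquad\tau(m\cdot S)=m\cdot\tau S,\qquad\tau(S\cdot e)=(\tau S)\cdot e.\]
A fibre-complete noetherian form $F$ is \emph{minimal} when every strict full operator from a fibre-complete noetherian form to $F$ is an isomorphism.
\end{definition}

A strict operator preserves values of flags. In particular, it preserves kernels and images.

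\begin{theorem}\label{ThmClass}
Fix a bicategory.
\begin{itemize}
\item[(i)] Let $F$ and $G$ be noetherian forms, with $G$ fibre-complete. There is a strict operator $F\to G$ if and only if $\Sigma(F)\subseteq\Sigma(G)$.
\item[(ii)] The only strict operator $\Omega_\Sigma\to\Omega_\Sigma$ is the identity.
\item[(iii)] Every fibre-complete noetherian form $F$ has $\Omega_{\Sigma(F)}$ as a retract, by strict operators.
\item[(iv)] The assignments $F\mapsto\Sigma(F)$ and $\Sigma\mapsto\Omega_\Sigma$ are mutually inverse bijections between isomorphism classes of minimal noetherian forms and support systems.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The condition is necessary, since strict operators preserve values of flags. Assume it holds. By Theorem~\ref{ThmOrder}, $[s]_F\le[t]_F$ implies $[s]_G\le[t]_G$. Define
\[\tau S=\bigvee\{[t]_G\mid [t]_F\le S\}.\]
Then $\tau[t]_F=[t]_G$, so $\tau$ preserves $\bot$ and $\top$. For any morphism $f$ and flag $t$, Lemma~\ref{LemVal} provides one flag whose value is $f\cdot[t]$ in both forms. Since direct images preserve joins, we get $f\cdot\tau S\le\tau(f\cdot S)$. As $\tau$ is also monotone, it is an operator.

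If $[t]_F\le m\cdot S$, then $[t]_F=[m\cons t^m]_F$ and $[t^m]_F\le S$. Hence $[t]_G=m\cdot[t^m]_G\le m\cdot\tau S$. This proves $\tau(m\cdot S)=m\cdot\tau S$.

If $[t]_F\le S$, then $[t]_G\cdot e=[e\cons t]_G\le\tau(S\cdot e)$. Inverse image along $e$ preserves non-empty joins by the dual of (I1), so $(\tau S)\cdot e\le\tau(S\cdot e)$. The reverse inequality holds for any operator.

(ii) A strict operator $\tau$ on $\Omega_\Sigma$ fixes the flag clusters. So $\tau S$ lies above the join of the flag clusters below $S$, and below the meet of the flag clusters above $S$. Both equal $S$.

(iii) By (i) there are strict operators $\Omega_{\Sigma(F)}\to F\to\Omega_{\Sigma(F)}$, and by (ii) their composite is the identity.

(iv) An operator with a left inverse is full. So (iii) shows that a minimal $F$ is isomorphic to $\Omega_{\Sigma(F)}$. Conversely, let $\tau\colon G\to\Omega_\Sigma$ be strict and full, with $G$ fibre-complete. Then $\Sigma(G)=\Sigma$, so $\tau$ has a right inverse by (i) and (ii). A surjective full operator is an isomorphism, so $\Omega_\Sigma$ is minimal. Finally, $\Sigma(\Omega_\Sigma)=\Sigma$.
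\end{proof}

\section{Canonical Forms}\label{SecCan}

\subsection*{Definition and first examples} The classification turns the search for a best form into the search for a greatest support system.

\begin{definition}
A noetherian form is \emph{canonical} when it receives a strict operator from every noetherian form over the same bicategory, and its only strict operator to itself is the identity.
\end{definition}

\begin{theorem}\label{ThmCan}
A bicategory has a canonical form if and only if it has a greatest support system $\Sigma$. The canonical form is then $\Omega_\Sigma$, up to a unique isomorphism. An inclusion $[s]\le[t]$ holds in it if and only if it holds in some noetherian form over the bicategory. In particular, a sequence of morphisms is exact in the canonical form as soon as it is exact in some noetherian form.
\end{theorem}

\begin{proof}
A canonical form receives a strict operator from each $\Omega_{\Sigma'}$, so its support system is the greatest. Conversely, if $\Sigma$ is the greatest, then $\Omega_\Sigma$ is canonical by Theorem~\ref{ThmClass}. Between two canonical forms there are strict operators in both directions, and any two such are inverse to each other. Isomorphisms are strict, so this gives uniqueness. The remaining claims hold because strict operators preserve values of flags, and exactness $\im f=\ker g$ is an equality of such values.
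\end{proof}

Thus a diagram lemma such as the five lemma, which assumes exactness and draws a conclusion about the morphisms, is at its strongest when read in the canonical form.

\begin{definition}
The \emph{stable} corners are the members of the largest class of corners satisfying (S2), (S3) and (S4). Explicitly, a corner is stable when the implications of (S4) hold for every corner obtained from it by finitely many operations of the following kinds: transporting along a step, shrinking the quotient, enlarging the subobject.
\end{definition}

Every corner of every support system is stable.

\begin{lemma}\label{LemSat}
Let $(R,A)$ be a stable corner. If $A\le K$ and $A/R=K/R$, then $A=K$. In particular, $A$ is the pullback of $A/R$ along $X\to X/R$ whenever this pullback exists.
\end{lemma}

\begin{proof}
Transport the corner along $K\to X$ and apply the second half of (S4).
\end{proof}

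\begin{remark}\label{RemOld}
We can now recognize the forms of \cite{JvN}. Let $G$ be a noetherian form with an exact meet decomposition. Then every cluster is a meet of a conormal and a normal cluster, and inverse images of conormal clusters are conormal \cite[Section~5]{JvN}.

The first property shows that every cluster is a flag cluster, since $\im m\wedge\ker e=[m\cons e^m\cons\bot]$. It also shows that top clusters are normal, so that trivial objects are null. For a stable corner $(e,m)$, the second property gives $(\im m^e)\cdot e=\im k$ for some $k$. Then $k$ and $m$ represent the same subobject by Lemma~\ref{LemSat}, and so $\ker e\le\im m$.

Thus $\Sigma=\Sigma(G)$ is the greatest support system, $G\cong Z_\Sigma$, and $\widehat G$ is canonical. The same is true for exact join decompositions, by duality. So the canonical form over groups is the form of subgroups, and the canonical form over sets is the optimal form of \cite{JvN}.
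\end{remark}

\subsection*{Existence of canonical forms} We show that in the usual situations the stable corners themselves form a support system.

\begin{lemma}\label{LemStable}
If all stable corners satisfy (S5), then the stable corners and the trivial objects form the greatest support system.
\end{lemma}

\begin{proof}
Write $\prec$ for stability. Axiom (S1) holds by Example~\ref{ExaLeast}. By duality, it remains to prove the first half of (S6). Call a corner $(e,n)$ \emph{composite} if there is a left step $m$ with $e\prec m$ and $e^m\prec n^m$. Since $(m\circ n)^m=n$, it suffices to show that composite corners are stable. For this we check that they satisfy (S2--4).

(S3) is clear, with the same $m$.

For (S2), let $a$ be a step. We have $e^a\prec m^a$, and by Lemma~\ref{LemCube},
\[(e^a)^{m^a}=(e^m)^{a^m}\prec(n^m)^{a^m}.\]
Now $(n^m)^{a^m}$ factors through $(n^a)^{m^a}$. For a left step $a$ both represent a triple intersection, and for a right step this is the inequality $(A\wedge B)/S\le A/S\wedge B/S$. Hence $(e^a,n^a)$ is composite, as witnessed by $m^a$.

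For (S4), suppose first that $e^n$ is invertible. Then so is $(e^n)^{m^n}=(e^m)^{n^m}$, hence $e^m$, hence $e$. Suppose next that $n^e$ is invertible. Then so is $(n^e)^{m^e}=(n^m)^{e^m}$, by Lemma~\ref{LemCube}, and hence so is $n^m$. This means that $m$ factors through $n$. Therefore $e\prec n$, and $n$ is invertible.
\end{proof}

Consider the following conditions on a bicategory.
\begin{itemize}
\item[(P)] Pullbacks of right morphisms along left morphisms exist and are right morphisms.
\item[(Q)] If $R,S$ are quotients of $X$ and $K$ is the inverse image in $X$ of a subobject of $X/(R\vee S)$, then $(R\vee S)|_K=R|_K\vee S|_K$.
\end{itemize}

\begin{theorem}\label{ThmExist}
A bicategory has a canonical form, whose support system consists of the stable corners and the trivial objects, in each of the following cases and their duals:
\begin{itemize}
\item[(a)] it satisfies (P) and the dual of (P);
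\item[(b)] it has binary products and satisfies (P) and (Q).
\end{itemize}
In particular, the following have canonical noetherian forms:
\begin{itemize}
\item every variety of finitary algebras, every topos and every well-powered Barr exact Mal'tsev category, with regular epimorphisms and monomorphisms;
\item the category of topological spaces, with surjections and subspace embeddings.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{LemStable} and Theorem~\ref{ThmCan}, it suffices to prove (S5) for a stable corner $(R,A)$ at $X$. Assume (P). By Lemma~\ref{LemSat}, $A$ is the inverse image of $A/R$. So $A\wedge B$ is the inverse image of $A/R\wedge B/R$ along $B\to B/R$. By (P), the morphism $A\wedge B\to A/R\wedge B/R$ is a right morphism, which is the first equation of (S5). In case (a), the second equation follows by duality.

In case (b), let $S$ be a quotient and put $U=R|_A\vee S|_A$. Clearly $U\le(R\vee S)|_A$. Let $K$ be the inverse image of $A/(R\vee S)$ in $X$. Applying Lemma~\ref{LemSat} to the transport of $(R,A)$ along $X\to X/S$, we see that $K$ is also the inverse image of $A/S$. Hence $A\le K$ and $K/S=A/S$. The composite
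\[K\to K/S=A/S\to A/U\]
therefore represents a quotient $V$ of $K$ with $V\ge S|_K$ and $V|_A=U$.

Let $R'$ be the quotient of $K$ given by the right factor of $K\to K/R\times K/V$. Then $R'\le R|_K$ and $R'\le V$. Moreover $R'|_A=R|_A$, because $V|_A\ge R|_A$. Transport the stable corner $(R|_K,A)$ along $K\to K/R'$. We obtain a stable corner whose right step $K/R'\to K/R$ restricts to the isomorphism $A/R'\to A/R$. By (S4) that step is invertible, so $R|_K=R'\le V$. By (Q),
\[(R\vee S)|_K=R|_K\vee S|_K\le V.\]
Restricting to $A$ gives $(R\vee S)|_A\le U$, as required.

We turn to the examples. All of them satisfy (P). In a variety, a join of congruences is the transitive closure of their union. In a Barr exact Mal'tsev category, pushouts of pairs of regular epimorphisms exist and correspond to composites of equivalence relations \cite{CKP93}. In both cases (Q) follows, since $K$ is saturated for both $R$ and $S$. In toposes and in topological spaces, left morphisms are stable under pushouts, so (a) applies.
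\end{proof}

Some hypothesis is needed in this theorem, even for finite categories.

\begin{example}\label{ExaNone}
Consider the poset with elements $X_I$ and $Y_I$ for $I\subseteq\{1,2,3\}$, and one more element $W$. The order is generated by
\[X_J\le X_I\ \text{ and }\ Y_J\le Y_I\quad(I\subseteq J),\qquad X_I\le Y_I,\qquad Y_{\{2,3\}}\le W\le Y_{\{2\}},Y_{\{3\}}.\]
Let the right morphisms be the identities and the arrows $X_I\to Y_I$. Let the left morphisms be the arrows among the $X_I$, and the arrows among the $Y_I$ and $W$. This is a bicategory. We have $X_J\wedge X_K=X_{J\cup K}$ and $Y_J\wedge Y_K=Y_{J\cup K}$, with the single exception $Y_{\{2\}}\wedge Y_{\{3\}}=W$.

The non-degenerate corners are $(X_I\to Y_I,\ X_J\to X_I)$ for $I\subsetneq J$, and we write $I\prec J$ when such a corner belongs to a given class. For a class containing the degenerate corners, (S4) is automatic and the other axioms read as follows:
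\begin{itemize}
\item[(S2)] $I\prec J$ implies $K\prec J\cup K$ for $K\supseteq I$;
\item[(S3)] $I\prec J$ implies $I\prec J'$ for $I\subseteq J'\subseteq J$;
\item[(S5)] neither $\varnothing\prec\{2\}$ nor $\varnothing\prec\{3\}$ holds;
\item[(S6)] $\prec$ is transitive.
\end{itemize}
So the corners $I\prec I\cup\{1\}$ give one support system, and the corners $I\prec I\cup\{2\}$ with $1\in I$ give another. A support system containing both would have $\varnothing\prec\{1\}\prec\{1,2\}$, and hence $\varnothing\prec\{2\}$. Thus there is no canonical form.
\end{example}

\section{Optimal Forms}\label{SecOpt}

\subsection*{Exact protomodular categories} Here the form of flags of the greatest support system can be computed, and it needs no completion.

Let $\mathbb C$ be a well-powered Barr exact protomodular category with finite sums, with regular epimorphisms as right morphisms and monomorphisms as left morphisms. It is a Mal'tsev category \cite{BB04}, so Theorem~\ref{ThmExist} applies. We use Bourn's cancellation property of regular protomodular categories \cite{Bou91,BB04}: in a commutative diagram
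\[\xymatrix{\bullet\ar[r]\ar[d] & \bullet\ar[r]\ar[d]^-{e} & \bullet\ar[d]\\ \bullet\ar[r] & \bullet\ar[r] & \bullet}\]
where $e$ is a regular epimorphism, if the left square and the outer rectangle are pullbacks, then so is the right square. A subobject of $X$ is \emph{$R$-saturated} when it is the inverse image of a subobject of $X/R$.

\begin{lemma}\label{LemProto}
A corner $(R,A)$ in $\mathbb C$ is stable if and only if $A$ is $R$-saturated.
\end{lemma}

\begin{proof}
Stable corners are saturated by Lemma~\ref{LemSat}. For the converse, we check (S2--4) for saturated corners.

Shrinking $R$ preserves saturation. So does enlarging $A$ to $A'$, by cancellation applied to the rows $A\to A'\to X$ and $A/R\to A'/R\to X/R$. This is (S3).

Saturation is clearly preserved by transport along left steps. Let $S$ be a quotient and let $K$ be the inverse image of $A/S$. Then $K$ is $S$-saturated, and it is $R$-saturated since $K\ge A$. So it is saturated for $R\vee S=R\circ S$. Hence $A/S=K/S$ is the inverse image of a subobject of $X/(R\vee S)$. This is (S2).

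If $A/R=X/R$, then $A=X$ by saturation. If $A\to A/R$ is invertible, apply cancellation to the rows $A\to X=X$ and $A\to X\to X/R$. It shows that $X\to X/R$ is a monomorphism, and hence invertible. This is (S4).
\end{proof}

The objects without proper subobjects are the regular quotients of the initial object $0$. In any interval form over $\mathbb C$, consider the following clusters in $X$, where $m\colon A\to X$ is a subobject:
\begin{itemize}
\item[(I)] $\langle A,q\rangle=m\cdot\ker q$, where $q\colon A\to Q$ is a right morphism and $Q$ is a quotient of $0$;
\item[(II)] $\langle A\rangle=\im m$, where $A$ has no trivial quotient.
\end{itemize}

\begin{theorem}\label{ThmProto}
Every well-powered Barr exact protomodular category with finite sums has an optimal noetherian form. It is the form $Z_\Sigma$ of the greatest support system $\Sigma$, and its clusters are those of types (I) and (II).
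\end{theorem}

\begin{proof}
\emph{The clusters of $Z_\Sigma$.} We show by induction on flags that every cluster is $m\cdot w$, where $w=\top$, or $w=\ker q$ with $q$ a right morphism onto a quotient of $0$. This is clear for $\top$. For $\bot$, let $m$ be the image of $0\to X$ and let $q$ be the identity. The shape is preserved by direct images along left morphisms.

Given a right morphism $e$, let $k$ be the pullback of $m$ along $e$, so that $k^e=m$. By Lemma~\ref{LemProto} we have $\ker e\le\im k$, and hence $(\im m)\cdot e=\im k\vee\ker e=\im k$. Therefore
\[(m\cdot w)\cdot e=k\cdot(((m\cdot w)\cdot e)\cdot k)=k\cdot(w\cdot e^k),\]
which has the required shape. Finally, if $A$ has a trivial quotient $q$, then $\top_A=\ker q$, since trivial objects are null. So every cluster is of type (I) or (II).

\emph{Their order.} We claim that in every interval form over $\mathbb C$:
\begin{itemize}
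\item $\langle A\rangle\le\langle B\rangle$ if and only if $A\le B$;
\item $\langle A,q\rangle\le\langle B\rangle$ if and only if $A\le B$;
\item $\langle A,q\rangle\le\langle B,r\rangle$ if and only if $A\le B$ and the restriction of $r$ to $A$ factors through $q$;
\item $\langle A\rangle\le\langle B,r\rangle$ never holds.
\end{itemize}
The first claim is Lemma~\ref{LemInt}(ii). If $\langle A,q\rangle$ lies below the image of any $B\to X$, then $q\prec(A\wedge B\to A)$. As $Q$ has no proper subobjects, (S4) gives $A\le B$. This proves the second claim, and reduces the third to the dual of Lemma~\ref{LemInt}(ii). For the last claim, the inequality would give $A\le B$, and the restriction of $r$ to $A$ would be a right morphism with image $\bot$. Its codomain would be null, and so a trivial quotient of $A$.

\emph{The fibres are lattices.} Subobjects have joins $A\vee B$, given by images of $A+B\to X$. If $A$ has no trivial quotient, then neither has $A\vee B$. In that case $\langle A\vee B\rangle$ is the join of $\langle A\rangle$ with $\langle B\rangle$ or with $\langle B,r\rangle$. The join of $\langle A,q\rangle$ and $\langle B,r\rangle$ is $\langle A\vee B,p\rangle$, where $p$ is the pushout of $q+r$ along $A+B\to A\vee B$. Note that the codomain of $p$ is a quotient of $0+0=0$. All of this follows from the description of the order.

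Meets with conormal clusters exist by Lemma~\ref{LemInt}(i). The lower bounds of $\langle A,q\rangle$ and $\langle B,r\rangle$ are the $\langle D,s\rangle$ such that $D\le A\wedge B$ and the restrictions of both $q$ and $r$ to $D$ factor through $s$. These are exactly the clusters below the direct image, along $A\wedge B\to X$, of the kernel of the morphism with components $q$ and $r$. So all binary meets exist, and $Z_\Sigma$ is noetherian by Lemma~\ref{LemInt}.

\emph{Optimality.} Let $F$ be any noetherian form over $\mathbb C$. Send each cluster of $Z_\Sigma$ to the $F$-cluster with the same name. By the description of the order, this is an order embedding on each fibre. It commutes with direct images, because in every interval form
\[f\cdot\langle A\rangle=\langle fA\rangle,\qquad f\cdot\langle A,q\rangle=\langle fA,q'\rangle,\]
where $q'$ is the transport of $q$ along $A\to fA$. Here $fA$ has no trivial quotient if $A$ has none, and the codomain of $q'$ is again a quotient of $0$. So we have a full operator $Z_\Sigma\to F$.
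\end{proof}

\begin{example}\label{ExaRing}
Suppose $\mathbb C$ is ideally exact \cite{J24}, so that $0\to1$ is a regular epimorphism. Then every object has the trivial quotient $1$, and only clusters of type (I) occur.

For rings with identity, $\langle A,q\rangle$ is determined by the kernel $I$ of $q$, as $A=I+\mathbb Z1$. So the optimal form consists of all subrings not required to contain $1$, ordered by inclusion. Its conormal clusters are the subrings containing $1$, and its normal clusters are the ideals. The cluster $2\mathbb Z$ in $\mathbb Q$ is neither a meet nor a join of a conormal and a normal cluster. Thus this optimal form has neither an exact meet decomposition nor an exact join decomposition.
\end{example}

\subsection*{Optimal versus canonical} A full operator need not preserve any of the structure of a form. A chain condition forces it to preserve enough. For the rigidity of the form of subgroups, which uses no chain condition, see \cite{DJK}.

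Call an object \emph{well-founded} if no infinite sequence of consecutive non-invertible steps starts at it. Finite algebras are well-founded.

\begin{lemma}\label{LemRigid}
Let $G$ be a noetherian form, let $\Sigma$ be a support system in which all trivial objects are null, and let $\varphi\colon G\to\Omega_\Sigma$ be a full operator. Then $\varphi\top_X=\top_X$ and $\varphi\bot_X=\bot_X$ for every well-founded $X$. Moreover, every corner of $\Sigma$ at a well-founded object belongs to $\Sigma(G)$.
\end{lemma}

\begin{proof}
We prove $\varphi\top_X=\top_X$ by well-founded induction; the other equation is dual. If it fails, then $\varphi\top_X$ lies below a flag cluster other than $\top$. Write this cluster as $w\cdot e$ with $e\colon X\to Y$, as in Remark~\ref{RemNormal}. Then $e\cdot\varphi\top_X\le w\ne\top_Y$.

If $w=\bot$, then $e\cdot\varphi\top_X\le\varphi\bot_Y$, and fullness gives $\top_Y\le\bot_Y$ in $G$. So $Y$ is trivial, hence null in $\Sigma$, which contradicts $w\ne\top_Y$. Otherwise $w\le\im m$ for a non-invertible $m\colon A\to Y$. By the induction hypothesis,
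\[e\cdot\varphi\top_X\le\im m=m\cdot\varphi\top_A\le\varphi(\im m).\]
Fullness gives $\top_Y\le\im m$ in $G$, which contradicts (I3).

Now let $e\prec m$ be a corner of $\Sigma$ at a well-founded object. Then
\[\varphi(\ker e)\le(\varphi\bot)\cdot e=\ker e\le\im m=m\cdot\varphi\top\le\varphi(\im m),\]
and fullness gives $\ker e\le\im m$ in $G$.
\end{proof}

\begin{theorem}\label{ThmNec}
Let $G$ be an optimal form over a bicategory whose objects are all well-founded. Then $\Sigma(G)$ is the greatest support system. If in addition each object has finitely many subobjects and quotients, then $G$ is the canonical form, and so it is unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
Enlarge any given support system to one, $\Sigma$, in which all trivial objects are null. There is a full operator $G\to\Omega_\Sigma$. So all trivial objects are null for $G$, and $\Sigma\subseteq\Sigma(G)$ by Lemma~\ref{LemRigid}.

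Under the additional assumption, each object has finitely many flags by K\"onig's lemma. Hence the canonical form $\Omega$ has finite fibres. As $G$ embeds in $\Omega$, it has finite fibres too, so it is fibre-complete. Then $\Omega$ embeds in $G$ by Theorem~\ref{ThmClass}(iii). By counting, both embeddings are isomorphisms.
\end{proof}

In particular, the bicategory of Example~\ref{ExaNone} has no optimal form.

\subsection*{Monoids} We finish by showing that a variety need not have an optimal form. The idea is the following. A normal subgroup gives both a normal and a conormal cluster, and an optimal form must identify the two. To embed that form in one that keeps them apart, one has to decide where to send the common cluster. A seven-element monoid forces one decision, and the alternating group $A_5$ forbids it.

\begin{theorem}\label{ThmMon}
The category of monoids, with surjective and injective homomorphisms, has no optimal noetherian form.
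\end{theorem}

\begin{proof}
Suppose $G$ is optimal. Let $\Phi$ be the form $\Omega_\Sigma$, where $\Sigma$ consists of the degenerate corners and the trivial monoids, and let $\varphi\colon G\to\Phi$ be a full operator. By Lemma~\ref{LemRigid}, $\varphi$ preserves $\top$ and $\bot$ in every finite monoid. Below, kernels and images to which $\varphi$ is applied are taken in $G$.

Let $V=\{1,a,x,y\}$ be the Klein four-group. Put $N=\{1,a\}$, and let $n\colon N\to V$ and $\pi\colon V\to V/N$ be the inclusion and the projection.

\emph{Step 1: $\ker\pi\le\im n$ in $G$.} Submonoids and quotients of finite groups are groups. The corners at finite groups in which the subgroup contains the usual kernel satisfy (S2--4). So $(\pi,n)$ is stable, and by Theorem~\ref{ThmExist} it belongs to the greatest support system. Apply Lemma~\ref{LemRigid} to a full operator from $G$ to the canonical form.

\emph{Step 2: $\varphi(\ker\pi)\ge\ker\pi$ in $\Phi$.} Give $\{0,1,2\}$ the addition truncated at $2$. Let $B$ be the submonoid of $V\times\{0,1,2\}$ generated by $x'=(x,1)$ and $y'=(y,1)$. It consists of the identity, $x'$, $y'$, and the ideal $J=V\times\{2\}$. Let $r$ be the quotient of $B$ by the congruence generated by $(x',y')$. Its classes are the identity alone, $\{x',y'\}$, and the two cosets of $N$ in $J$. Let $r_0\colon B\to D$ be the quotient that collapses $J$ to a point and identifies nothing else.

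Since $\varphi$ preserves $\bot$, we have $\varphi(\ker r)\le\ker r$. Since $r_0$ does not factor through $r$, fullness gives $\varphi(\ker r)\not\le\ker r_0$. So there is a flag cluster $z$ of $\Phi$ with
\[z\le\varphi(\ker r)\le\ker r,\qquad z\not\le\ker r_0.\]
Write $z=w\cdot e$ as in Remark~\ref{RemNormal}. Then $\ker e\le z\le\ker r$, so $r$ factors through $e$. We claim that $e(x')=e(y')$.

Suppose not. Then $e$ identifies only elements of $J$, so $r_0=d\circ e$ for some $d$. We cannot have $w=\bot$, as then $z=\ker e\le\ker r_0$. We cannot have $w=\top$, as the codomain of $r$ is not trivial. So $w\le\im m$ for a proper submonoid $m$, which must miss one of the generators $e(x')$, $e(y')$. The elements $r_0(x')$ and $r_0(y')$ each have a single preimage in $B$. Hence the image of $d\circ m$ misses one of them. Now $r^{r_0}$ identifies only these two elements, so it is injective on that image. Therefore
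\[r_0\cdot z\le\im(d\circ m)\wedge\ker r^{r_0}=\bot,\]
which contradicts $z\not\le\ker r_0$. This proves the claim.

The claim gives $\ker r\le\ker e\le z\le\varphi(\ker r)$. The projection $p\colon B\to V$ is surjective and $r^p=\pi$, so $p\cdot\ker r=\ker\pi$ in both forms. Thus
\[\varphi(\ker\pi)\ge p\cdot\varphi(\ker r)\ge p\cdot\ker r=\ker\pi.\]

\emph{Step 3: the contradiction.} Let $i\colon V\to A_5$ be the embedding onto the four-group that fixes $3$, with $i(a)=(12)(45)$. Let $j\colon H\to A_5$ be the subgroup generated by $(123)$ and $(12)(45)$. It is a maximal subgroup, of order $6$. It contains $i(N)$ but not $i(V)$.

By Step 1 we have $i\cdot\ker\pi\le\im j$ in $G$. So by Step 2, the cluster $\varphi(\im j)$ lies above $i\cdot\ker\pi$. It also lies above $j\cdot\varphi\top=\im j$. By fullness it is different from $\varphi\top=\top$, so it lies below a flag cluster other than $\top$.

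Since $A_5$ is simple and trivial monoids are null, Remark~\ref{RemNormal} shows that this flag cluster lies below $\im m$ for some proper subgroup $m$. That subgroup contains $H$, and so equals $H$. Hence $i\cdot\ker\pi\le\im j$ in $\Phi$, which means that $\pi\prec j^i$ in $\Sigma$. But neither $\pi$ nor $j^i$ is invertible, and $\Sigma$ contains only degenerate corners.
\end{proof}

\section{Conclusion}\label{SecConc}

Over a fixed bicategory, all inclusions between clusters obtained by chasing top and bottom clusters are governed by the support system of the form (Theorem~\ref{ThmOrder}). Every support system occurs, and occurs for exactly one minimal form (Theorem~\ref{ThmClass}). The choice of a noetherian form for the purposes of such chasing is therefore the choice of a relation between quotients and subobjects of the ground category. In the settings of Theorem~\ref{ThmExist} there is a greatest such relation, and it is defined from the factorization system alone.

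The canonical form is smallest in the sense that its flag clusters are a quotient of the flag clusters of any other form. An optimal form is smallest in the sense of being a subform of any other. The two notions agree, up to completion, for the categories of \cite{JvN} and for well-powered exact protomodular categories with finite sums. The category of monoids shows that only the first one is available for varieties in general.

Two questions are left open. We do not have a necessary and sufficient condition for the canonical form to be optimal, even under the finiteness assumptions of Theorem~\ref{ThmNec}. We also do not know whether every finitely complete and finitely cocomplete regular category, with sets of subobjects and quotients, has a greatest support system. By Lemma~\ref{LemStable} and the proof of Theorem~\ref{ThmExist}, this would follow if its stable corners satisfied the second equation of (S5).

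\end{document}
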